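# Wilks' theorem as a finite-sample inequality, with certificates for stochastic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chi-square calibration of empirical likelihood, and of Kullback–Leibler distributionally robust optimization, is an asymptotic result. We prove that it is valid at every sample size, in every dimension $d$ and for every bounded distribution, after a correction of order $d/n$. The radius cannot be reduced, and at any fixed level the order of the correction is optimal. In dimension one it suffices to change a single observation. We deduce finite-sample certificates for the optimal value of a convex stochastic program and for the true cost of the decision that minimizes the upper confidence bound.

## 1. Background and results

Liu, Gao and Hu [1] propose to solve $\min_x \mathbb E F(x,\xi)$ by minimizing an upper confidence bound. They want a bound that is convex, is calibrated by the confidence level alone, and remains valid at its own minimizer. Their bootstrap bound APUB is convex, but its guarantees are asymptotic. Section 5 shows that it can fail at the minimizer even asymptotically.

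Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $P$ on a Polish space $\Xi$, and let $P_n$ be their empirical law. Write $Qf=\int f\,dQ$ and $\operatorname{osc}f=\sup f-\inf f$. We study the empirical likelihood bounds
$$U_t(f)=\sup\{Qf:\ n\,\mathrm{KL}(P_n\|Q)\le t\},\qquad L_t(f)=-U_t(-f),$$
where $Q$ ranges over all laws on $\Xi$. The functional $U_t$ is a coherent risk measure and is computed by the scalar convex minimization (14) below. Define the *Wilks radius* $t_{d,\alpha}$ by
$$\Pr(\chi^2_d>2t_{d,\alpha})=\alpha .$$

### Best previous results

**Asymptotic calibration.** Owen [2] proved that the Wilks radius is asymptotically exact for a $d$-dimensional mean. Lam and Zhou [3], Lam [4], and Duchi, Glynn and Namkoong [5] obtained asymptotic guarantees for stochastic programs. Van Parys, Mohajerin Esfahani and Kuhn [6] proved that $U_t$ is optimal in the large-deviation regime.

**Finite samples, general dimension.** Empirical Bernstein and robust optimization bounds [7, 8] and multinomial likelihood bounds [9] rest on exponential moments or union bounds. Their leading terms exceed the chi-square quantile. Nonasymptotic Wilks expansions [10] have errors that depend on moment conditions relative to the covariance, and these are not uniform over bounded laws. Sign-flipping gives valid, asymptotically efficient regions, but requires symmetry [11].

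**Finite samples, dimension one.** Zubkov and Serov [12] proved an exact Gaussian comparison for the binomial likelihood ratio. Vlassis and Thomas [13] recently proved Gaffke's conjecture, which gives a valid and asymptotically efficient bound [14]. That bound is a quantile of a Dirichlet average rather than a coherent risk measure. For $U_t$ itself, the known failure probability is $e^{-t}$ (see [14, §2.3]). Gaussian comparisons for Dirichlet averages were known up to factors $1\pm\varepsilon$ [15].

### New results

Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 1 (Wilks inequality).** Let $d\ge2$, $0<\alpha\le 1/e$ and $t=t_{d,\alpha}$. Let $\mathcal F$ be the span of the constants and $d$ bounded measurable functions. For every $P$ and every $n$, with probability at least $1-\alpha$,
$$Pf\le U_t(f)+\frac{C\,d\log(4t/d)}{n}\operatorname{osc}f\qquad\text{for all }f\in\mathcal F. \tag{1}$$

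Nothing is assumed about the covariance or about the relative sizes of $n$, $d$ and $\alpha$. The factor $\log(4t/d)$ is bounded when $\alpha\ge e^{-d}$. Section 3 shows that the radius and the order $d/n$ are both optimal.

**Corollary 2 (empirical Bernstein inequality with the exact quantile).** In the same setting, let $\sigma_n^2(f)$ be the variance of $f$ under $P_n$. With probability at least $1-\alpha$,
$$|P_nf-Pf|\le \sigma_n(f)\sqrt{2t/n}+C\,t\operatorname{osc}(f)/n\qquad\text{for all }f\in\mathcal F .$$

**Theorem 3 (dimension one).** Let $Y_1,\dots,Y_n\le b$ be independent with common finite mean $\mu$, and let $0<\alpha<1/2$. Replace one smallest observation by $b$, obtaining $\tilde Y_1,\dots,\tilde Y_n$. Let $\Phi$ be the standard normal distribution function. With probability at least $1-\alpha$,
$$\mu\le\max\Big\{\sum_i w_i\tilde Y_i:\ w_i>0,\ \sum_i w_i=1,\ -2\sum_i\log(nw_i)\le\Phi^{-1}(1-\alpha)^2\Big\}.$$

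At $\alpha=0.05$ the threshold is the asymptotic value $2.71$, whereas the bound $e^{-t}$ requires $5.99$.

If every cost $F_x=F(x,\cdot)$ lies in $\mathcal F$, Theorem 1 certifies all decisions at once, over an arbitrary decision set. The next theorem handles convex costs with no such structure.

**Theorem 4 (convex stochastic programs).** Let $\mathcal X\subset\mathbb R^d$ be compact and convex, with diameter at most 1. Let $F$ be measurable, with $0\le F\le1$ on $\mathcal X\times\Xi$. Suppose each $F(\cdot,\xi)$ is convex and 1-Lipschitz on a fixed open convex neighborhood of $\mathcal X$. For $n\ge2$ and $0<\alpha\le1/e$, put
$$t=t_{d+1,\alpha},\qquad \kappa=\frac{t+d\log n}{n},\qquad \vartheta^*=\min_x PF_x,\qquad \hat U=\min_xU_t(F_x).$$
With probability at least $1-\alpha$,
$$\inf_x L_t(F_x)-Ct/n\le\vartheta^*\le\hat U+Ct/n,$$
and every minimizer $\hat x$ of $U_t(F_x)$ satisfies $PF_{\hat x}\le\hat U+C\kappa^{3/4}$.

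For fixed $d$ and $\alpha$, both corrections are $o(n^{-1/2})$, uniformly over the problem. The number $d+1$ of degrees of freedom cannot be lowered below $d$.

**Limitations.** We do not compute $C$, and the value given by our proof is too large for practical use. Only Theorem 3 is numerically ready. We do not claim that the factor $\log(4t/d)$ or the exponent $3/4$ is optimal.

## 2. The main inequality

Theorem 1 follows from the next result. Its proof does not use [13].

**Theorem 5.** There is an absolute constant $C_0$ with the following property. Let $d\ge2$, $0<\alpha\le1/e$, $t=t_{d,\alpha}$ and $k\ge C_0d$. Let $B\subset\mathbb R^d$ be compact with $0\in B$, and put
$$p(\lambda)=\max_{x\in B}(-\lambda\cdot x),\qquad r(\lambda)=\max_{x\in B}|\lambda\cdot x|.$$
Suppose $X_1,\dots,X_n\in B$ satisfy $\mathbb E[X_i\mid X_j,\ j\ne i]=0$ for all $i$. Then the event
$$\mathcal E=\Big\{\sup_{p(\lambda)<1}\Big[\sum_{i=1}^n\log(1+\lambda\cdot X_i)+k\log(1-p(\lambda))-3k\,r(\lambda)\Big]>t\Big\}$$
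has probability at most $\alpha$.

Write $X_{-i}$ for the sample without $X_i$. We construct a bounded measurable map $G$ such that, for every sample,
$$T:=\sum_i X_i\cdot G(X_{-i})\ \ge\ \mathbf 1_{\mathcal E}-\alpha. \tag{2}$$
Since $\mathbb ET=0$, this proves the theorem.

The construction uses the solution of Stein's equation for the gamma law [16]. It also uses a leave-one-out trace bound of the kind familiar from exp-concave learning [17]. The new point is that a non-smooth penalty produces a drift that dominates every error term pointwise. Constants $C$ in this section do not depend on $k$.

### 2.1 A penalized likelihood

For real $z$, put $u=1-e^{-z}$, $v=e^z-1$ and $\omega=z-u\ge0$. Put $\zeta=2(\sinh|z|-|z|)$ for $z\le0$ and $\zeta=0$ for $z>0$. Elementary calculus gives
$$2\omega\le z^2,\qquad v-u\ge2\omega\qquad(z\ge0), \tag{3}$$
$$z^2\le2\omega\le z^2e^{|z|}\le u^2,\qquad v-u=2\omega-\zeta,\qquad 0\le\zeta\le|v|\,\omega\qquad(z\le0). \tag{4}$$
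For the last bound, use $\zeta(z)=\omega(z)-\omega(-z)$ and $\omega(-z)\ge e^z\omega(z)$.

Restrict $\lambda$ to the span of $B$, where $r$ is a norm. With $\psi(r)=2r-\log(1+r)$, define
$$\rho(\lambda)=-k\log(1-p(\lambda))+k\psi(r(\lambda)),\qquad \Psi(\lambda)=\sum_j\log(1+\lambda\cdot X_j)-\rho(\lambda).$$
The penalty $\rho$ is convex. The function $\Psi$ tends to $-\infty$ as $p\to1$ or $r\to\infty$, uniformly over samples of size $n$.

From now on, $\lambda$ is the maximizer of least Euclidean norm, which is a bounded Borel function of the sample. Put $\ell=\Psi(\lambda)\ge0$, $p=p(\lambda)$, $r=r(\lambda)$, and
$$z_j=\log(1+\lambda\cdot X_j)\quad(1\le j\le n),\qquad z_0=\log(1-p),\qquad z_*=\log(1+r).$$
Subscripts on $u,v,\omega,\zeta$ denote evaluation at these points. Sums run over $1,\dots,n$. Set
$$\eta=|u_0|+r,\qquad W=\sum_j\zeta_j+k\zeta_0,\qquad \Pi=k(\omega_0+\omega_*),\qquad S=k\big(|u_0|+r\psi'(r)\big).$$

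Differentiating $s\mapsto\Psi(s\lambda)$ at $s=1$, and using $r\psi'(r)-\psi(r)=\omega_*$, gives
$$\sum_ju_j=S\ge k\eta,\qquad \sum_j\omega_j=\ell-\Pi. \tag{5}$$
Moreover,
$$e^{|z_j|}\le1+\eta\quad(0\le j\le n),\qquad W\le p\ell\le\min(1,\eta)\,\ell. \tag{6}$$
Since $\Pi\le\min(\ell,k\eta^2/2)$, we also have
$$\beta\Pi\le\min(d,k\eta^2)\le\eta\sqrt{kd}\qquad\text{whenever }0\le\beta\le2\text{ and }\beta\ell\le d. \tag{7}$$

### 2.2 Deleting one observation

Let $\lambda^{(i)},\ell_i,W_i$ be the quantities $\lambda,\ell,W$ computed from $X_{-i}$.

**Lemma 6.** There are numbers $\delta_i\in[0,1)$ such that:

(a) $\lambda^{(i)}\cdot X_i=(1-\delta_i)v_i-\delta_i$, and $\ell-z_i\le\ell_i\le\ell-z_i+\delta_i$.

(b) $|W_i-W|\le\zeta_i+C\eta\sqrt{\ell\delta_i/(1+\eta)}+C\delta_i$.

(c) $\sum_i\delta_i\le5d$. If $K\ge0$ and $k\ge12(K+2)$, then $\sum_i(\delta_i+K\delta_i^2)\le d+(16+40K)d\eta$.

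*Proof.* Fix $i$ and use primes for quantities evaluated at $\lambda'=\lambda^{(i)}$. Put
$$\gamma_j=\frac{(\lambda-\lambda')\cdot X_j}{1+\lambda\cdot X_j}=1-e^{z_j'-z_j}<1,\qquad \delta=\delta_i=\gamma_i.$$
By optimality,
$$g=\sum_j e^{-z_j}X_j\in\partial\rho(\lambda),\qquad g'=\sum_{j\ne i}e^{-z'_j}X_j\in\partial\rho(\lambda').$$
With $D=(g-g')\cdot(\lambda-\lambda')$, this gives
$$\delta=\sum_{j\ne i}\frac{\gamma_j^2}{1-\gamma_j}+D,\qquad D\ge\frac{k(p-p')^2}{(1-p)(1-p')}+\frac{k(r-r')^2}{(1+r)(1+r')}. \tag{8}$$
The bound on $D$ follows from the chain rule. Indeed, a subgradient $w$ of $p$ at $\lambda$ satisfies $w\cdot\lambda=p$ and $w\cdot\lambda'\le p'$, and likewise for $r$ and at $\lambda'$.

Since $(1-e^y)^2/e^y\ge y^2$, (8) implies
$$\sum_{j\ne i}(z_j-z_j')^2+k(z_0-z_0')^2\le\delta<1. \tag{9}$$

(a) The identity is the definition of $\delta$. Evaluating the deleted objective at $\lambda$ gives the lower bound on $\ell_i$. That objective has supergradient $-e^{-z_i}X_i$ at $\lambda$, which gives the upper bound.

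(b) Put $c(z)=2\cosh z-2$ for $z\le0$ and $c(z)=0$ otherwise, so that $c=|d\zeta/dz|$. For $|y|\le1$,
$$|\zeta(z+y)-\zeta(z)|\le C|y|\big(c(z)+y^2\big).$$
We have $c(z_j)\le2\omega_j$ and $c(z_j)\le\eta^2/(1+\eta)$. Hence $\sum_jc(z_j)^2+kc(z_0)^2\le2\ell\eta^2/(1+\eta)$. Now apply Cauchy–Schwarz and (9).

(c) The vector $(\gamma_j)_j$ lies in the subspace $\{(e^{-z_j}w\cdot X_j)_j:w\in\mathbb R^d\}$ of $\mathbb R^n$, which does not depend on $i$. Let $\pi_1,\dots,\pi_n\in[0,1]$ be the diagonal entries of its orthogonal projector. Then $\sum_i\pi_i\le d$ and $\delta^2\le\pi_i\sum_j\gamma_j^2$.

Put $N=\max_j|\gamma_j|$. By (9), $\delta\le N\le2$. By (8), $\sum_j\gamma_j^2\le\delta^2+(1+N)(\delta-D)$. Therefore
$$\delta^2\le\pi_i\big((1+2N)\delta-D\big). \tag{10}$$
In particular $\delta\le5\pi_i$.

If $N\le8\eta$, then $\delta\le(1+16\eta)\pi_i$ and $\delta^2\le40\eta\pi_i$.

If $N>8\eta$, then $r\le\eta<N/8\le1/4$. From $N\le(1+\eta)(r+r')$ we get $r'\ge5N/8$. The last term in (8) then gives
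$$D\ge\frac{k(N/2)^2}{(5/4)(9/4)}\ge\frac{kN^2}{12}\ge(K+2)N\delta.$$
If $\delta>0$, (10) yields $\delta\le\pi_i(1-K\delta)$. Thus $\delta+K\delta^2\le\pi_i$ in this case. Summing over $i$ proves (c). ∎

### 2.3 The test function

Put $a=d/2\ge1$. The $\mathrm{Gamma}(a)$ law is log-concave, so it exceeds its mean with probability at least $1/e$ (Grünbaum's inequality). Hence $t\ge a$. In this subsection, until $G$ is defined, $\ell$ and $W\ge0$ are free variables. Define
$$h_1(\ell)=\frac\alpha2\int_0^1s^{a-1}e^{(1-s)\ell}ds\quad(\ell\in\mathbb R),\qquad h_2(\ell)=\frac{1-\alpha}2\int_1^\infty s^{a-1}e^{(1-s)\ell}ds\quad(\ell\ge a).$$
Extend $h_2$ to $\ell<a$ by its tangent line at $a$. Then $h_1$ is increasing, and $h_2$ is decreasing and convex.

Let $\mathsf E_1,\mathsf E_2$ denote averages over $s$ with the two normalized integrands, and put $s_j=\mathsf E_js$. Integration by parts gives
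$$(2s_1\ell-d)\,h_1(\ell)=-\alpha,\qquad (2s_2\ell-d)\,h_2(\ell)=1-\alpha, \tag{11}$$
the second for $\ell\ge a$.

For $\ell\ge a$, the density of $s-1$ under $\mathsf E_2$ has nonincreasing ratio to the exponential density of rate $1+\ell-a$. This rate is at least $\ell/a\ge1$. Hence
$$m:=s_2-1=-\frac{h_2'}{h_2}\le\frac1{1+\ell-a}\le\frac a\ell,\qquad \mathsf E_2(s-1)^2\le\frac d\ell. \tag{12}$$
Similarly, $s^{a-1}\le e^{(a-1)(s-1)}$ shows that the hazard rate of $\mathrm{Gamma}(a)$ is at least $1/a$ on $[a,\infty)$. Thus, for $\ell\ge t$,
$$\frac{h_1(\ell)}{h_2(\ell)}=\frac{\alpha\Pr(\chi_d^2\le2\ell)}{(1-\alpha)\Pr(\chi_d^2>2\ell)}\ge\frac{\alpha}{\Pr(\chi_d^2>2\ell)}\ge e^{(\ell-t)/a}. \tag{13}$$

Write $\bar\ell=\max(\ell,1)$ and set
$$H^+(\ell,W)=(1+3W/\bar\ell)\,h_2(\ell),\qquad H=\min(h_1,H^+).$$
Both $J=H$ and $J=H^+$ have the following properties.

- **(J1)** For $y\ge0$, $J(\ell+y,W)\le e^yJ(\ell,W)$ and $J(\ell-y,W)\le(1+y)^3J(\ell,W)$.
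- **(J2)** The ratio $J(\ell,W')/J(\ell,W)$ lies between $1$ and $(\bar\ell+3W')/(\bar\ell+3W)$.

In the second part of (J1), (12) contributes at most one factor $1+y$ on each side of $a$, and $\bar\ell$ contributes the third.

We now take $G=\lambda H(\ell,W)$, so that $T=\sum_i(\lambda^{(i)}\cdot X_i)H(\ell_i,W_i)$.

**Lemma 7.** Let $J\in\{H,H^+\}$ and let $k$ exceed a suitable absolute constant. Suppose
$$\theta_i\le v_i\frac{J(\ell-z_i,W)}{J(\ell,W)},\qquad|\theta_i|\le6(|z_i|+|u_i|).$$
Then
$$\sum_i(\lambda^{(i)}\cdot X_i)J(\ell_i,W_i)\ge J(\ell,W)\Big(\sum_i\theta_i-d-Cd\eta\Big).$$

*Proof.* Put $R_i=J(\ell_i,W_i)/J(\ell-z_i,W)$ and $\epsilon_i=|W_i-W|/\bar\ell_i$. Lemma 6(a), (J1), (J2) and $W_i\le\ell_i$ give
$$R_i\le4e,\qquad|R_i-1|\le C(\delta_i+\epsilon_i).$$
By (J1) and (6), $J(\ell-z_i,W)\le(1+C\eta)J(\ell,W)$. So the $i$th term, divided by $J(\ell,W)$, is at least
$$(1-\delta_i)R_i\theta_i-\delta_iR_i(1+C\eta)\ \ge\ \theta_i-C|\theta_i|(\delta_i+\epsilon_i)-\delta_iR_i(1+C\eta).$$
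We bound the two error terms in turn.

Lemma 6(a) gives $\bar\ell\le(1+z_i^+)\bar\ell_i$. The numbers $b_i=(1+z_i^+)(|z_i|+|u_i|)$ satisfy
$$b_i\le C(e^{|z_i|}-1)\le C\eta,\qquad b_i^2\le Ce^{|z_i|}\omega_i\le C(1+\eta)\omega_i.$$
Lemma 6(b,c) and Cauchy–Schwarz now give
$$\sum_i|\theta_i|\epsilon_i\le\frac6{\bar\ell}\sum_ib_i|W_i-W|\le\frac C{\bar\ell}\big(\eta W+\eta\ell\sqrt d+\eta d\big)\le Cd\eta.$$
Also $\sum_i|\theta_i|\delta_i\le Cd\eta$.

Next, $R_i(1+C\eta)\le1+C\eta+K\delta_i$ for an absolute constant $K$. For $\eta\ge1$ this follows from $R_i\le4e$. For $\eta\le1$ it follows because Lemma 6(b) and (6) give $\epsilon_i\le C(\eta+\delta_i)$. By Lemma 6(c), the last error terms therefore sum to at most $d+Cd\eta$. ∎

### 2.4 Every sample satisfies $T\ge-\alpha$

The ratio $H(\cdot,W)/h_1$ is nonincreasing, and $v_i$ has the sign of $z_i$. Hence
$$v_i\frac{H(\ell-z_i,W)}{H(\ell,W)}\ge v_i\frac{h_1(\ell-z_i)}{h_1(\ell)}=\mathsf E_1[u_ie^{sz_i}].$$
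Let $0\le s\le1$. The quantity $u(e^{sz}-1)$ is at least $sz^2e^{-z}$ for $z\ge0$, and at least $su^2e^{z}$ for $z\le0$. By (3), (4) and (6), Lemma 7 applies with
$$\theta_i=u_i+\beta\omega_i,\qquad\beta=\frac{2s_1}{1+\eta}.$$
By (11), $2s_1\ell\le d$. So (5) and (7) give
$$\sum_i\theta_i=S+\beta(\ell-\Pi)\ge2s_1\ell+\eta\big(k-d-\sqrt{kd}\big).$$
If $C_0$ is large enough, Lemma 7 and (11) yield
$$T\ge H(\ell,W)(2s_1\ell-d)=-\alpha\,\frac{H(\ell,W)}{h_1(\ell)}\ge-\alpha.$$

### 2.5 On $\mathcal E$ we have $T\ge1-\alpha$

**Lemma 8.** Let $C_0$ be large enough. Suppose a sample of any size admits a point $\lambda^\circ$ with $\Psi(\lambda^\circ)\ge t+k\,r(\lambda^\circ)/2$. Then $H(\ell,W)=H^+(\ell,W)$ for that sample.

*Proof.* Mark quantities at $\lambda^\circ$ by a circle, and put $\Gamma=\ell-\Psi(\lambda^\circ)\ge0$. Then $\ell-t\ge\Gamma+kr^\circ/2$. By (13), it suffices to show
$$3aW/\ell\le\Gamma+kr^\circ/2.$$
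The left side is at most $3a$. By the optimality condition at $\lambda$, the gap $\Gamma$ is the sum of the Bregman divergences of the terms of $-\Psi$. In particular,
$$\Gamma\ge\sum_j\omega(z_j-z_j^\circ)+k\,\omega(z_0-z_0^\circ).$$

If $r^\circ\ge1/48$, then $kr^\circ/2\ge3a$.

If $r^\circ<1/48$ and $p\ge1/24$, then $z_0-z_0^\circ\le-1/48$. Hence $\Gamma\ge k/(2\cdot48^2)\ge3a$.

In the remaining case, $p<1/24$ and $z_j^\circ\ge-2r^\circ$ for $0\le j\le n$. If $z_j\ge-4r^\circ$, then (4) gives $\zeta_j\le4r^\circ\omega_j$. Otherwise $z_j-z_j^\circ\le z_j/2<0$, and
$$\zeta_j\le p\,\omega_j\le p\,z_j^2\le8p\,\omega(z_j-z_j^\circ).$$
Thus $W\le4r^\circ\ell+\Gamma/3$. Since $a\le\ell$, we get $3aW/\ell\le12ar^\circ+\Gamma$, which suffices. ∎

On $\mathcal E$, the bound $\psi(r)\le2r$ gives a point with $\Psi(\lambda^\circ)\ge t+kr^\circ$. Deleting an observation lowers this value by at most $r^\circ$. So Lemma 8 applies to every $X_{-i}$, and
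$$T=\sum_i(\lambda^{(i)}\cdot X_i)H^+(\ell_i,W_i).$$
Also $\ell\ge t\ge a$. Since $H^+(\cdot,W)/h_2$ is nonincreasing,
$$v_i\frac{H^+(\ell-z_i,W)}{H^+(\ell,W)}\ge\Theta_i:=v_i\frac{h_2(\ell-z_i)}{h_2(\ell)}.$$

For $z_i\ge0$, convexity of $h_2$ gives $\Theta_i\ge v_i(1+mz_i)\ge v_i+2m\omega_i$.

For $z_i<0$, we have $\Theta_i=v_i\,\mathsf E_2e^{(s-1)z_i}\ge v_i$. Using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with (12), we also get
$$\Theta_i\ge v_i+m\,v_iz_i-\frac d{2\ell}|v_i|z_i^2\ge v_i+\Big(2m-\frac{3d\eta}\ell\Big)\omega_i.$$
The last step uses $v_iz_i\ge2\omega_i/(1+\eta)^2\ge2\omega_i(1-2\eta)$ and $|v_i|z_i^2\le2\eta\omega_i$.

By (3) and (4), Lemma 7 therefore applies with
$$\theta_i=u_i+(2+\beta)\omega_i-\zeta_i,\qquad\beta=(2m-3d\eta/\ell)^+\le d/\ell\le2.$$
Next, $|u_0|-2\omega_0+\zeta_0=p$ by (4), and $r\psi'(r)-2\omega_*=r+2(\sinh z_*-z_*)\ge r$. Hence $S-2\Pi+k\zeta_0\ge k(p+r)$. With (5) and (7), this gives
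$$\sum_i\theta_i\ge2s_2\ell-W+k(p+r)-3d\eta-\eta\sqrt{kd}.$$

We have $|u_0|\le2p$ when $p\le1/2$, and $|u_0|\le C\zeta_0$ otherwise. Thus $k(p+r)+W/2\ge k\eta/C$. Put $M=2s_2\ell-d\ge2\ell-d\ge0$. For $C_0$ large enough, Lemma 7 yields
$$T\ge H^+(\ell,W)\Big(M-\tfrac32W+d\eta\Big).$$
Finally, put $A=1+3W/\ell\le4$. By (6),
$$M-\frac MA\ge(2\ell-d)\frac{3W}{4\ell}\ge\tfrac32W-d\eta.$$
So $T\ge A\,h_2(\ell)\,M/A=1-\alpha$ by (11). This proves (2) and Theorem 5. ∎

## 3. Proof of Theorem 1, and its sharpness

### Duality

We use the following known formula (see [6]). For $t>0$ and $b=\sup f<\infty$,
$$U_t(f)=\inf_{\tau>b}\Delta(\tau),\qquad \Delta(\tau)=\tau-e^{-t/n}\prod_i(\tau-f(\xi_i))^{1/n}. \tag{14}$$

For completeness, "$\le$" follows from the variational inequality $P_n\log g\le\mathrm{KL}(P_n\|Q)+\log Qg$ with $g=\tau-f$.

For "$\ge$", put $w_i=(\tau-\Delta(\tau))/(n(\tau-f(\xi_i)))$. Then $\prod_i(nw_i)=e^{-t}$ and $\Delta'(\tau)=1-\sum_iw_i$. When $\Delta'(\tau)\ge0$, place mass $w_i$ at $\xi_i$ and the remaining mass where $f$ is nearly $b$. This shows $U_t(f)\ge\Delta(\tau)-(\tau-b)\Delta'(\tau)$. Now let $\tau$ decrease to a minimizer of the convex function $\Delta$ on $[b,\infty)$.

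### Proof of Theorem 1

Let $f_1,\dots,f_d$ span $\mathcal F$ modulo constants. Put $X(\xi)=(Pf_j-f_j(\xi))_{j\le d}$, and let $B$ be the closure of $X(\Xi)\cup\{0\}$. Set
$$k=C_0d,\qquad\nu=\frac d{4t}\le\frac12,\qquad K=d+6k+4k\log\frac1\nu,\qquad\varepsilon=\frac{4K}n.$$
Suppose some $f\in\mathcal F$ with $\operatorname{osc}f=1$ has $Pf>U_t(f)+\varepsilon$. It suffices to show that $\mathcal E$ then occurs for $X_i=X(\xi_i)$.

By (14), there is $\tau>\sup f$ with
$$\prod_i(\tau-f(\xi_i))^{1/n}>e^{t/n}(\tau-Pf+\varepsilon).$$
Put $c=\tau-Pf+\varepsilon/2$, and choose $\lambda$ with $\lambda\cdot X=(Pf-f)/c$. Then $p(\lambda)<1$ and $r=r(\lambda)\le1/c$. Since $\varepsilon/(2c)\le1$,
$$\sum_i\log(1+\lambda\cdot X_i)>t+n\log\Big(1+\frac\varepsilon{2c}\Big)\ge t+Kr.$$

If $r\le1/2$, then $k\log(1-p(\lambda))\ge-2kr$, so $\lambda$ witnesses $\mathcal E$.

If $r>1/2$, use $(1-\nu)\lambda$ instead. By concavity, the expression defining $\mathcal E$ exceeds
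$$(1-\nu)(t+Kr)-k\log(1/\nu)-3kr\ge t.\qquad∎$$

### Proof of Corollary 2

In (14), take $\tau=P_nf+1/y$ with $0<y<1/\operatorname{osc}f$. Then
$$\Delta(\tau)\le P_nf+\frac t{ny}+\frac{y\,\sigma_n^2(f)}{2(1-y\operatorname{osc}f)}.$$
Optimizing over $y$ gives
$$U_t(f)\le P_nf+\sigma_n(f)\sqrt{2t/n}+t\operatorname{osc}(f)/n. \tag{15}$$
Apply (1) to $\pm f$ and use $d\log(4t/d)\le4t$. ∎

### The radius is optimal

Fix $P$ such that $(f_1,\dots,f_d)$ has nonsingular covariance. Consider (1) with any fixed radius $t$ and any correction that is $o(n^{-1/2})$. By (15) and the central limit theorem, its limiting coverage is at most $\Pr(\chi_d^2\le2t)$.

### The order $d/n$ is optimal

**Proposition 9.** Fix $\alpha$. For all large $d$ and all $n\ge d$, Theorem 1 is false with the correction $d\operatorname{osc}(f)/(50n)$.

*Proof.* Take $\Xi=\{0,\dots,d\}$ with $P\{j\}=1/n$ for $j\ge1$, and let $\mathcal F$ be all functions on $\Xi$. Let $N_j$ be the observed counts. Put $g(0)=1$ and $g(j)=\min(N_j,2)$ for $j\ge1$.

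If $n\,\mathrm{KL}(P_n\|Q)\le t$, the variational inequality gives $nP_n\log g\le t+n(Qg-1)$. Hence
$$n\big(L_t(g)-Pg\big)\ge\sum_{j=1}^d\big[N_j\log g(j)-g(j)+1\big]-t.$$
As $d\to\infty$, uniformly in $n\ge d$, each $N_j$ tends to a Poisson(1) variable. So the mean of each summand tends to
$$(1-e^{-1})\log2+3/e-1>0.541.$$
The sum has variance $O(d)$ by the Efron–Stein inequality, and $t=d/2+O(\sqrt d)$. Thus the right side exceeds $0.04d$ with probability tending to one. Since $\operatorname{osc}g\le2$, the function $f=-g$ violates the bound. ∎

## 4. Dimension one

Let $E_0,E_1,\dots$ be independent unit exponential variables. We use one external result.

**Theorem (Vlassis–Thomas [13]).** For $c\in[-1,\infty)^n$, put $\mathsf K(c)=\Pr(\sum_{i=1}^nc_iE_i\le E_0)$. If $c$ is a random vector with independent mean-zero coordinates in $[-1,\infty)$, then $\Pr(\mathsf K(c)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

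We combine it with an exact Gaussian comparison. The contour in the proof is the classical steepest-descent path [18].

**Lemma 10.** Let $M>0$ and $c_1,\dots,c_m\le M$, with some $c_j<0$. Suppose that
$$\ell=\sup\Big\{\sum_j\log(1+\lambda c_j):\ \lambda\ge0,\ \min_j(1+\lambda c_j)>0\Big\}>0.$$
Then $\Pr\big(ME_0+\sum_jc_jE_j\le0\big)\le1-\Phi(\sqrt{2\ell})$.

*Proof.* Discard zero coefficients. Both signs occur, and the supremum is attained at some $\lambda_*>0$. Let $\Lambda(\lambda)=\sum_j\log(1+\lambda c_j)$, with principal logarithms.

*The contour.* In the upper half-plane,
$$\operatorname{Im}\Lambda'(\lambda)=-\operatorname{Im}\lambda\sum_j\frac{c_j^2}{|1+\lambda c_j|^2}<0.$$
So on each line $\operatorname{Im}\lambda=y>0$, the function $\operatorname{Im}\Lambda$ decreases strictly from a positive limit to a negative one. It has a unique zero $\lambda(y)$, which is smooth in $y$. The implicit function theorem, applied to $\operatorname{Im}\Lambda/y$, extends this curve smoothly to $\lambda(0)=\lambda_*$.

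Along the curve, $\Lambda$ is real, has nonzero derivative for $y>0$, and is at least $\sum_j\log(y|c_j|)$. Therefore it increases from $\ell$ to $\infty$.

By Laplace inversion, the probability in question equals
$$\frac1\pi\operatorname{Im}\int_{\lambda_*}^{\lambda_*+i\infty}\frac{e^{-\Lambda(\lambda)}\,d\lambda}{\lambda(1+M\lambda)}.$$
Deform the path to the curve. The horizontal connecting segments contribute $O(y^{-m-1})$. Put $\theta=\arg\frac\lambda{1+M\lambda}\in[0,\pi)$. After integration by parts, the probability equals
$$\frac1\pi\int_\ell^\infty e^{-\Lambda}\,\theta\,d\Lambda.$$
Polar coordinates for a planar Gaussian vector give
$$1-\Phi(\sqrt{2\ell})=\frac1\pi\int_\ell^\infty e^{-\Lambda}\arccos\sqrt{\ell/\Lambda}\,d\Lambda.$$
So it suffices to prove $\ell\le q\Lambda$ on the curve, where $q=\max(\cos\theta,0)^2$.

*The angle inequality.* Fix a point of the curve with $y>0$ and put $w=1/\bar\lambda$. Let $\varphi_0=\arg w$ and $\varphi_j=\arg(w+c_j)$. All these angles are at least $\theta=\arg(w+M)$.

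The condition $\operatorname{Im}\Lambda=0$ says that $\varphi_0$ is the average of $\varphi_1,\dots,\varphi_m$. Also,
$$\Lambda=\sum_j\log\frac{\sin\varphi_0}{\sin\varphi_j},\qquad \ell=\sum_jg(\varphi_j),$$
where $g(\varphi)=\log\big(1+\lambda_*\operatorname{Im}w\,(\cot\varphi-\cot\varphi_0)\big)$. The domain of $g$ is an interval containing all the $\varphi_j$. For $\varphi\ge\theta$ in this interval,
$$g''=2|g'|\cot\varphi-|g'|^2\le\max(\cot\varphi,0)^2\le q/\sin^2\varphi.$$
Hence $q\log(\sin\varphi_0/\sin\varphi)-g(\varphi)$ is convex there, and it vanishes at $\varphi_0$. Jensen's inequality gives $q\Lambda\ge\ell$. ∎

**Proof of Theorem 3.** The case $\mu=b$ is trivial. Otherwise, put $c_i=(\mu-Y_i)/(b-\mu)\ge-1$ and $2t=\Phi^{-1}(1-\alpha)^2$. Modifying the sample replaces $M=\max_ic_i$ by $-1$. Call the resulting vector $\tilde c$.

Suppose the bound fails. Apply (14) on the index set $\{1,\dots,n\}$ to obtain $\tau>b$ with $\Delta(\tau)<\mu$. For $\lambda=(b-\mu)/(\tau-\mu)\in(0,1)$, this says
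$$\sum_i\log(1+\lambda\tilde c_i)>t>0.$$
In particular $M>0$. Lemma 10, applied to $\tilde c$, gives $\mathsf K(c)\le\alpha$. By the Vlassis–Thomas theorem, this has probability at most $\alpha$. ∎

Some modification of the sample is necessary. Let $Y_i=0$ with probability $0.1/n$, and $Y_i=b=1$ otherwise. At $\alpha=0.05$, a single zero gives a limiting log-likelihood ratio of $\log10-0.9>t$. So the unmodified bound fails with probability tending to $1-e^{-0.1}\approx0.095$.

## 5. Stochastic programs

**Proof of Theorem 4.** Let $x^*$ minimize $PF_x$. Expectation and subdifferentiation commute for finite convex integrands [19, Ch. 7]. So there is a measurable $g$, with $g(\xi)\in\partial F(x^*,\xi)$ for every $\xi$, such that $Pg\cdot(x-x^*)\ge0$ on $\mathcal X$. Write
$$A_x=F_{x^*}+g\cdot(x-x^*),\qquad R_x=F_x-A_x.$$
Then $0\le R_x\le2$, the map $x\mapsto R_x$ is 2-Lipschitz, and $PA_x\ge\vartheta^*$. As in [3], the relevant functions are the $d+1$ coordinates of $(F_{x^*},g)$.

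*The linear part.* Apply Theorem 1 to these functions with radius $t'=(1+2/n)t$. By (13), its failure probability is at most $\alpha e^{-2/n}\le\alpha(1-1/n)$. Mixing $Q$ with $P_n$ shows that $U_{t'}(f)\le U_t(f)+2\operatorname{osc}(f)/n$. So outside the failure event,
$$PA_x\le U_t(A_x)+Ct/n\quad\text{for all }x,\qquad L_t(F_{x^*})\le\vartheta^*+Ct/n. \tag{16}$$
Since $A_x\le F_x$, this proves both bounds on $\vartheta^*$. Pinsker's inequality also gives
$$\hat U\le U_t(F_{x^*})\le\vartheta^*+\sqrt{2t/n}+Ct/n. \tag{17}$$

*The remainder.* For fixed $x$, the lower-tail bound for nonnegative variables gives
$$\Pr\big(P_nR_x<PR_x-2\sqrt{sPR_x/n}\big)\le e^{-s}.$$
Apply this on a $1/n$-net of $\mathcal X$ of size at most $(3n)^d$, with $s=d\log(3n)+\log(n/\alpha)$. Note that $\log(1/\alpha)\le t$. With probability at least $1-\alpha/n$,
$$\sqrt{PR_x}\le\sqrt{P_nR_x}+C\sqrt\kappa\quad\text{for all }x.$$
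Since $\int(\sqrt{dP_n}-\sqrt{dQ})^2\le\mathrm{KL}(P_n\|Q)$, every $Q$ in the ball then satisfies
$$\sqrt{PR_x}\le\sqrt{QR_x}+C\sqrt\kappa. \tag{18}$$

*Conclusion.* We may assume $\kappa\le1$. By (16), some $Q$ in the ball has $QA_{\hat x}\ge PA_{\hat x}-Ct/n$. By (17),
$$QR_{\hat x}\le\hat U-\vartheta^*+Ct/n\le C\sqrt\kappa.$$
Then (18) gives $PR_{\hat x}\le QR_{\hat x}+C\kappa^{3/4}$. Therefore
$$PF_{\hat x}\le QF_{\hat x}+C\kappa^{3/4}\le\hat U+C\kappa^{3/4}.\qquad∎$$

**At least $d$ degrees of freedom are needed.** Take $F(x,\xi)=\frac12+x\cdot\xi$ on $|x|\le\frac12$, with $\xi$ uniform on the unit sphere. Every decision has true cost $\frac12$. Apply (15) at the boundary point opposite to the sample mean. A certificate $\hat U+o(n^{-1/2})$ with radius $t$ then has limiting coverage at most $\Pr(\chi_d^2\le2t)$.

**APUB need not cover at its minimizer.** Take $F(x,\xi)=\xi^0+\sum_{j=1}^dx_j\xi^j$ on the unit ball, where the $\xi^j$ are independent random signs. The hypotheses of [1, Theorem 3.4] hold. Every true cost is 0, and every variance lies in $[1,2]$.

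APUB is the conditional value at risk of the bootstrap mean, so it is at most $P_nF_x+\sigma_n(F_x)/\sqrt{n\alpha}$. Its limiting coverage at the minimizer is therefore at most
$$\Pr\big(\chi_d\le Z+\sqrt{2/\alpha}\big),$$
where $Z$ is an independent standard normal variable. This tends to 0 as $d\to\infty$, so that theorem is false as stated. Its proof applies a coverage bound for fixed $x$ at a random minimizer.
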